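\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HR}{{}^{*}\RR}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{From Hertzsprung's problem to\\ a limit law for mesh patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
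  The proportion of permutations that solve Hertzsprung's problem tends
  to $e^{-2}$. We show that, for every finite set of mesh patterns, the
  proportion of permutations avoiding it tends to a limit, and that this
  limit can be computed to any precision. This answers a question of
  Govc and Smith. The same holds for every property defined by a Boolean
  combination of first-order sentences with two blocks of quantifiers in
  the language of two linear orders. This is best possible: we give a
  sentence with three blocks whose probability has no limit. We also
  determine, up to a power of $\log n$, the probability that a random
  permutation of length $n$ contains any given mesh pattern.
\end{abstract}

\section{Introduction}

In 1887 Hertzsprung~\cite{Hertzsprung} counted the permutations of $[n]$
in which no two neighbouring entries differ by one. Almost sixty years
later the problem turned up in statistics. Wolfowitz~\cite{Wolfowitz}
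and Kaplansky~\cite{Kaplansky} showed that the number of such pairs of
neighbours in a random permutation is asymptotically Poisson with
mean~$2$. The proportion of permutations that Hertzsprung counted thus
tends to $e^{-2}$.

His condition can be expressed with the mesh patterns of Br\"and\'en and
Claesson~\cite{BC}. A \emph{mesh pattern} is a pair $(\sigma,M)$ with
$\sigma\in\Sym_k$ and $M\subseteq\{0,1,\dots,k\}^2$. The horizontal and
vertical lines through $k$ points of the plot of a permutation $\pi$ cut
the plot into $(k+1)^2$ cells. These points are an \emph{occurrence} of
$(\sigma,M)$ if they are in the same relative order as $\sigma$ and the
cells listed in $M$, the \emph{shaded} cells, contain no point of $\pi$.
Shading everything but the four corner cells gives a \emph{Hertzsprung
pattern}, and Hertzsprung's problem concerns the two of length~$2$.
Claesson~\cite{Claesson} proved that the permutations avoiding any
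finite set of Hertzsprung patterns have a generating function
\[
  \sum_{m\geq 0} m!\,R(x)^m
\]
with $R(x)$ rational, and he asked whether other shadings behave in the
same way.

No method of exact enumeration is known for general mesh patterns, and
even the first asymptotic question has remained open. Let $\pi_n$ be
uniformly distributed on $\Sym_n$. Govc and Smith~\cite{GS} call
\[
  \lim_{n\to\infty}\PP(\pi_n\text{ contains }p)
\]
the \emph{containment limit} of $p$, and they ask whether it exists and
whether it can be computed. They evaluate it for several families of
shadings, obtaining values such as $1/k!$, $1/4$ and $1/2$. Other limit
theorems also concern special shadings. Examples are Hofer's central
limit theorem for vincular patterns~\cite{Hofer} and the Poisson
approximations of Crane and DeSalvo~\cite{CD}.

We answer both questions affirmatively, for all mesh patterns. The
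natural setting for the proof is wider. Regard a permutation as a finite
set with two linear orders, one by position and one by value, as
in~\cite{ABF}. A \emph{$\Sigma_2$ sentence} has the form
\begin{equation}\label{sigma2}
  \varphi \;=\; \exists x_1\cdots\exists x_h\,
  \forall y_1\cdots\forall y_e\;\psi(x,y),
\end{equation}
where $\psi$ is a Boolean combination of comparisons and equalities. A
\emph{$\Sigma_3$ sentence} has one more block of existential quantifiers
before $\psi$. Having at least $j$ occurrences of a mesh pattern is a
$\Sigma_2$ property. So are containing a barred pattern and failing to
be simple.

Foy and Woods~\cite{FW} found a first-order sentence whose probability
in $\pi_n$ does not converge. Other such sentences are due to
Spencer~\cite{Spencer} and to M\"uller, Skerman and
Verstraaten~\cite{MSV}. First-order limit laws have since been obtained
by changing the distribution, for instance to Mallows
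permutations~\cite{MSV}, to $231$-avoiding or $321$-avoiding
permutations~\cite{ABFN,Ozdemir}, and to certain small
classes~\cite{MR}. We keep the uniform distribution and find the number
of quantifier blocks at which convergence breaks down.

In Sections~\ref{scaled} and~\ref{limit} we prove that
\[
  \lim_{n\to\infty}\PP(\pi_n\text{ satisfies }\varphi)
\]
exists for every Boolean combination $\varphi$ of $\Sigma_2$ sentences,
and that an algorithm approximates it to any precision
(Theorem~\ref{main}). It follows that the numbers of occurrences of any
finitely many mesh patterns have a joint limiting distribution, possibly
with mass at infinity. In Section~\ref{order} we show that
\[
  \PP(\pi_n\text{ contains }p)=n^{-\kappa(p)}(\log n)^{O(1)}
\]
unless $p$ is fully shaded. Here $\kappa(p)$ is a rational number found
by linear programming, and the containment limit is positive precisely
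when $\kappa(p)=0$ (Theorem~\ref{exponent}). In Section~\ref{three} we
construct a $\Sigma_3$ sentence whose probability has lower limit $0$
and upper limit $1$ (Theorem~\ref{nonconv}).

An occurrence of a Hertzsprung pattern has only one possible size. For a
general mesh pattern the distances between the points may have many
different orders of magnitude, and the number of occurrences need not be
close to Poisson. We show that the presence of an occurrence is, with
probability close to one, decided by finitely many configurations whose
distances are of the order of rational powers of $n$. The exponents
$\delta_S$ and the closure operation used below are modelled on the work
of Shelah and Spencer~\cite{SS} on sparse random graphs. The moment
computations follow the usual treatment of small subgraphs~\cite{JLR}.

\section{Scaled patterns}\label{scaled}

A \emph{configuration} is a finite set $W$ of points in the open unit
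square, no two of which share a coordinate. Its \emph{shape} is the
permutation $\sigma\in\Sym_k$ that it determines. We number the points
from left to right and view $W$ as an element of $\RR^{2k}$. The
coordinates of the points cut the horizontal side of the square into
$k+1$ \emph{columns} and the vertical side into $k+1$ \emph{rows}.
Columns and rows are called \emph{gaps}, and $|g|$ is the length of the
gap $g$. A \emph{cell} $(a,b)$ is the open rectangle with column $a$ and
row $b$. Gaps and cells are indexed in the same way for all
configurations of shape $\sigma$, so we also speak of the gaps and cells
of $\sigma$.

For $S\subseteq[k]$, let $W_S$ consist of the points indexed by $S$ and
let $\sigma_S$ be its shape. The gaps of $W_S$ are called
\emph{$S$-gaps}. Each is a union of consecutive gaps of $W$.

Let $P_n$ be a set of $n$ independent uniform points in the square. Its
shape is distributed as $\pi_n$, and we work with $P_n$ throughout. If
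$A$ is a set of configurations of size $k$, the expected number of its
members contained in $P_n$ is $n(n-1)\cdots(n-k+1)\vol(A)$.

An \emph{exponent vector} for $\sigma$ assigns a real number $q_g$ to
each gap, in such a way that the maximum over the columns and the
maximum over the rows are both $0$. One should think of $g$ as having
length about $n^{q_g}$. For an $S$-gap $B$ let
$q_B=\max_{g\subseteq B}q_g$. These numbers form an exponent vector
$q_S$ for $\sigma_S$. Define
\[
  \delta_S=\delta_S(q)=|S|+\sum_{B}q_B,
\]
where the sum is over the $S$-gaps, and write $\delta=\delta_{[k]}$.
Note that $\delta_\emptyset=0$.

\begin{lemma}\label{volume}
  Let $\ell_g>0$ for each gap $g$ of $\sigma$, and let
  $\ell_B=\max_{g\subseteq B}\ell_g$ for each $S$-gap $B$. Fix the
  points of $W_S$. The positions of the other points for which $W$ has
  shape $\sigma$ and $|g|\leq\ell_g$ for all $g$ form a set of volume at
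  most $\prod_g\ell_g/\prod_B\ell_B$. If $\ell_g=Cn^{q_g}$ with
  $C\geq1$, then $n^{k-|S|}$ times this volume is at most
  $C^{2k}n^{\delta-\delta_S}$.
\end{lemma}

\begin{proof}
  In each $S$-gap omit one gap with the largest $\ell_g$. The lengths of
  the remaining gaps determine the other points through a
  volume-preserving affine map.
\end{proof}

A \emph{scaled pattern} is a triple $(\sigma,M,q)$ in which $(\sigma,M)$
is a mesh pattern and $q$ is a rational exponent vector. A
\emph{$K$-copy} of it is a configuration of shape $\sigma$ with
$K^{-1}\leq|g|/n^{q_g}\leq K$ for all $g$. A \emph{$K$-occurrence} in a
point set $P$ is a $K$-copy contained in $P$ whose shaded cells contain
no point of $P$.

We first describe when an occurrence of one scaled pattern can be
expected to extend to an occurrence of a longer one. Pairs of real
numbers are ordered lexicographically. Given a second real vector
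$r=(r_g)$ and an $S$-gap $B$, let $(q_B,r_B)$ be the largest of the
pairs $(q_g,r_g)$ with $g\subseteq B$. Let $\rho_S$ be the sum of $r_B$
over the $S$-gaps.

For $Y\subsetneq[k]$, we call $(\sigma_Y,M',q_Y)$ a \emph{reduct} of
$(\sigma,M,q)$ if one can choose $r$, and one \emph{main} gap in each
$Y$-gap, so that the following hold.
\begin{itemize}
\item[(R1)] We have $\delta_Y=0$. If $g$ is the main gap of the $Y$-gap
  $B$, then $(q_g,r_g)=(q_B,r_B)$ and $r_g=0$.
\item[(R2)] Each $(a,b)\in M$ satisfies
  $(1+q_a+q_b,\,r_a+r_b)\leq(0,0)$. If $a$ and $b$ are both main, then
  $(a,b)$ lies in a cell of $M'$.
\item[(R3)] If $Y\subsetneq S\subseteq[k]$, then $\delta_S\geq0$. If
  moreover $\delta_S=0$, then $\rho_S\geq0$ and $r_B\neq0$ for some
  $S$-gap $B$.
\end{itemize}

\begin{example}
  A left-to-right minimum is an occurrence of $(1,\{(0,0)\})$. Give the
  first column and the first row the exponent $-1/2$. The empty pattern
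  is a reduct: let $r$ be $1$ on the first column, $-1$ on the first row
  and $0$ elsewhere. Each integer $t$ offers a new chance of finding a
  left-to-right minimum, near the point $(e^tn^{-1/2},e^{-t}n^{-1/2})$.
\end{example}

\begin{lemma}\label{extension}
  Let $p'$ be a reduct of $p$. For all $K\geq1$ and $\eps>0$ there is a
  $K'$ such that, for large $n$, the probability that $P_n$ has a
  $K$-occurrence of $p'$ but no $K'$-occurrence of $p$ is at most
  $\eps$.
\end{lemma}

\begin{proof}
  Use the notation of the definition and let $j=k-|Y|$. Fix a $K$-copy
  $z$ of $p'$, and let $P'$ consist of $n-|Y|$ independent uniform
  points. Let $0<\eta\leq1/(4kK)$ and let $N$ be a positive integer. In
  this proof $C$ denotes constants that may depend on $p$, $r$, $K$ and
  $\eta$, but not on $N$, $n$ or $z$. We take $n$ large in terms of $N$.

  For $t\in[N]$ put $\ell_g(t)=n^{q_g}e^{tr_g}$. The maximum of these
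  numbers over an $S$-gap $B$ is $\ell_B(t)=n^{q_B}e^{tr_B}$. Let $A_t$
  be the set of $j$-tuples that extend $z$ to a configuration $W$ of
  shape $\sigma$, with $W_Y=z$, in which every gap $g$ that is not main
  satisfies
  \[
    \eta\,\ell_g(t)\leq|g|\leq2\eta\,\ell_g(t).
  \]
  By (R1) and the choice of $\eta$, such gaps fill at most half of any
  gap of $z$. Hence their $2j$ lengths can be chosen freely, and each
  main gap $g$ has length between $\ell_g(t)/(2K)$ and $K\ell_g(t)$. In
  particular,
  \[
    \vol(A_t)=\eta^{2j}\prod_g\ell_g(t)\Big/
    \prod_{Y\text{-gaps }B}n^{q_B}.
  \]
  Let $X_t$ be the number of tuples of distinct points of $P'$ in $A_t$.
  Put $\mu_t=\EE X_t$ and $X=\sum_tX_t/\mu_t$, so that $\EE X=N$.

  Pairs of disjoint tuples contribute at most $N^2$ to $\EE X^2$. Now
  consider a tuple in $A_t$ and a tuple in $A_{t'}$ that overlap. Their
  common points, together with $z$, are indexed by some $S\supsetneq Y$
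  in the first configuration and by some $S'\supsetneq Y$ in the second.
  Choose the second tuple first and apply Lemma~\ref{volume} to the
  other. For given $t$, $t'$, $S$ and $S'$, the contribution to
  $\EE X^2$ is at most
  \begin{equation}\label{overlap}
    \frac{Cn^{k-|S|}}{\mu_t}\cdot
    \frac{\prod_g\ell_g(t)}{\prod_{S\text{-gaps }B}\ell_B(t)}
    \;\leq\; Cn^{-\delta_S}e^{-t\rho_S}.
  \end{equation}
  The same bound holds with $S'$ and $t'$. By (R3) the contribution is
  therefore $o(1)$ unless $\delta_S=\delta_{S'}=0$, and in that case it
  is at most $C$. In that case there is also an $S'$-gap $B'$ with
  $r_{B'}\neq0$. Its length is within a factor $C$ of $\ell_{B'}(t')$.
  It is also within a factor $C$ of $\ell_B(t)$, where $B$ is the
  corresponding $S$-gap. For each $t$ this leaves at most $C$ values of
  $t'$. We conclude that $\Var X\leq CN+o(1)$.

  Call a tuple \emph{spoiled} if a point of $P'$ lies in a shaded cell
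  whose column and row are not both main. By (R2) each such cell has
  area at most $2\eta K/n$. The part of $X$ due to spoiled tuples thus
  has mean at most $2\eta K|M|N$. By the inequalities of Chebyshev and
  Markov, the probability that there is no unspoiled tuple is at most
  \begin{equation}\label{failure}
    4C/N+4\eta K|M|+o(1),
  \end{equation}
  uniformly in $z$.

  If $z$ is an occurrence of $p'$ in $z\cup P'$, then by (R2) any
  unspoiled tuple extends it to a $K'$-occurrence of $p$, where $K'$
  does not depend on $n$ or $z$. Since $\delta_Y=0$, the expected number
  of $K$-copies of $p'$ in $P_n$ is at most $K^{2k}$. The probability in
  the lemma is thus at most $K^{2k}$ times~\eqref{failure}. Choose first
  $\eta$ small and then $N$ large.
\end{proof}

A scaled pattern is \emph{critical} if $\delta=0$, if $\delta_S\geq0$
for all $S$, and if $1+q_a+q_b\leq0$ for all $(a,b)\in M$. The two
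patterns of Hertzsprung's problem are critical when their inner gaps are
given the exponent $-1$ and their outer gaps the exponent $0$.

\begin{lemma}\label{critical}
  Let $\C$ be a finite set of critical scaled patterns and let $K$ be a
  positive integer. The probability that $P_n$ has a $K$-occurrence of a
  member of $\C$ converges. The limit can be computed to any precision
  from $\C$ and $K$.
\end{lemma}

\begin{proof}
  Let $N$ be the greatest length of a pattern in $\C$. Suppose that
  $(\sigma,M,q)\in\C$ and $\delta_T(q)=0$. A \emph{piece} of type
  $(\sigma_T,q_T)$ is a configuration of shape $\sigma_T$ whose gaps
  satisfy $|B|\leq2^{N-|T|}Kn^{q_B}$. Every $K$-copy of a member of $\C$
  is a piece. Deleting a point merges two columns and two rows. Hence,
  if $W$ is a piece and $\delta_S=0$ for its type, then $W_S$ is a
  piece. By Lemma~\ref{volume}, when $W_S$ is given, the expected number
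  of ways of completing it to a piece of a given type with random points
  is
  \begin{equation}\label{completion}
    O(n^{-\delta_S}),
  \end{equation}
  which is always $O(1)$.

  Let $U$ be the union of all pieces in $P_n$. Then $\EE|U|=O(1)$, so
  $\PP(|U|>t)=O(1/t)$. It thus suffices to treat, for each fixed $t$,
  the probability that $|U|=t$ and there is a $K$-occurrence. This
  probability is
  \begin{equation}\label{integral}
    \binom{n}{t}\int_A f_n(z)\,dz.
  \end{equation}
  Here $A$ is the set of $t$-tuples of distinct points that are unions
  of pieces. With $P'$ a set of $n-t$ independent uniform points,
  $f_n(z)$ is the probability that no piece in $z\cup P'$ meets $P'$ and
  that some subset of $z$ is a $K$-occurrence in $z\cup P'$. Adding the
  pieces of $z$ one at a time, we see from~\eqref{completion} that
  $n^t\vol(A)=O(1)$.

  Let $d$ be a common denominator of all the exponents, and let $\FF$ be
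  the field of real rational functions of $n^{1/d}$. It is ordered by
  eventual sign, and its bounded elements converge. Call a subset of a
  unit cube, depending on $n$, \emph{polyhedral} if it is defined by a
  fixed Boolean combination of linear inequalities with coefficients in
  $\FF$. Triangulating such a set over $\FF$ involves only finitely many
  sign tests. For large $n$ it is therefore, up to a null set, a
  disjoint union of simplices with vertices over $\FF$, and its volume
  belongs to $\FF$.

  The set $A$ is polyhedral. Parametrize each of its simplices by an
  affine map $s\mapsto z_n(s)$ from the standard simplex. The Jacobian
  times $n^t$ is a bounded element of $\FF$, so it converges. By
  dominated convergence, \eqref{integral} converges if $f_n(z_n(s))$
  does so for each interior point $s$.

  Fix $s$ and write $z=z_n(s)$. Its coordinates lie in $\FF$. The list
  of $K$-copies in $z$ with no point of $z$ in a shaded cell is
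  therefore eventually constant. By inclusion-exclusion over this list,
  $f_n(z)$ is a fixed signed sum of probabilities of events
  \begin{equation}\label{void}
    \text{no piece in $z\cup P'$ meets $P'$, and }P'\cap R=\emptyset,
  \end{equation}
  where $R$ is a union of shaded cells. The set $R$ is polyhedral and
  has area $O(1/n)$.

  Define an \emph{offshoot} to be either a single point of $R$, or a
  nonempty set $W\setminus W_S$, where $W$ is a piece, $W\cap z=W_S$,
  $\delta_S=0$, and $\delta_T>0$ for all $T$ strictly between $S$ and
  the full index set. If $P'$ contains an offshoot, then~\eqref{void}
  fails. Conversely, suppose that a piece $W$ in $z\cup P'$ meets $P'$,
  and write $W\cap z=W_S$. By~\eqref{completion}, the probability that
  this happens with $\delta_S>0$ is $o(1)$. If $\delta_S=0$, take a
  minimal $T\supsetneq S$ with $\delta_T=0$. Then $W_T\setminus W_S$ is
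  an offshoot. Up to probability $o(1)$, the event~\eqref{void} thus
  says that $P'$ contains no offshoot.

  The $j$-tuples that are offshoots form a polyhedral set of volume
  $O(n^{-j})$. The expected number of offshoots in $P'$ therefore
  converges, say to $\lambda$. Consider the $i$th factorial moment of
  this number. Sequences of $i$ disjoint offshoots contribute
  $\lambda^i+o(1)$. Any other sequence of distinct offshoots can be
  reordered so that the second meets the first without being contained
  in it. Add the offshoots in this order. By~\eqref{completion} the
  second contributes a factor $o(1)$, and each of the others a factor
  $O(1)$. The factorial moments thus tend to $\lambda^i$. The number of
  offshoots is asymptotically Poisson, and the probability
  of~\eqref{void} tends to $e^{-\lambda}$. This proves convergence.

  It remains to compute the limit. The constant in $\PP(|U|>t)=O(1/t)$
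  is explicit, and $A$ can be triangulated over $\QQ(n^{1/d})$. The
  volume of a polyhedral set is a semialgebraic function of the
  coefficients that define it. Eventual signs and limits are first-order
  definable, with $n^{1/d}$ as a real variable. Tarski's quantifier
  elimination~\cite{BPR} therefore yields a semialgebraic partition of
  the standard simplex, on each part of which $\lim f_n(z_n(s))$ is a
  signed sum of terms $e^{-\lambda(s)}$ with $\lambda\geq0$
  semialgebraic. All of this is defined over $\QQ$. The integral of such
  a term is approximated using the volumes of the sets
  $\{a\leq\lambda<b\}$, and the volume of a bounded semialgebraic set is
  approximated by counting grid cubes.
\end{proof}

\section{The limit law}\label{limit}

Fix a $\Sigma_2$ sentence $\varphi$ as in~\eqref{sigma2}, with
$h,e\geq1$. A mesh pattern $(\sigma,M)$ \emph{certifies} $\varphi$ if
there is a tuple $x$ of points of $\sigma$ such that
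$\forall y\,\psi(x,y)$ holds in every permutation obtained by inserting
at most $e$ points into unshaded cells of $\sigma$. This condition is
decidable, and it implies that every permutation containing $(\sigma,M)$
satisfies $\varphi$.

The \emph{forcing} patterns are the scaled patterns $(\sigma,M,q)$ for
which $(\sigma,M)$ certifies $\varphi$, together with all patterns
obtained from these by repeatedly taking reducts. Being a reduct amounts
to the solvability of a Boolean combination of rational linear
inequalities in $r$. The forcing patterns can therefore be listed by an
algorithm. By Lemma~\ref{extension} and induction, if $p$ is forcing
then, for every $K$,
\begin{equation}\label{forcing}
  \PP(P_n\text{ has a $K$-occurrence of $p$ and does not satisfy }
  \varphi)\to0.
\end{equation}

We shall prove a converse: a typical point set that satisfies $\varphi$
has an occurrence of a critical forcing pattern. To say what typical
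means, define the \emph{weight} of a configuration $W$ of size $k$, and
its \emph{distortion} with respect to an exponent vector $q$, by
\[
  w(W)=n^k\prod_g|g|,\qquad
  \Delta_q(W)=\max\Bigl\{w(W)^{\pm1},\;
  \bigl(|g|/n^{q_g}\bigr)^{\pm1}\text{ for all }g\Bigr\}.
\]
An \emph{$m$-subcell} is one of the $m^2$ congruent open rectangles
obtained by cutting both sides of a cell into $m$ equal parts. For a
rational exponent vector $q$, a positive integer $m$ and $C\geq1$, let
$\Theta(\sigma,q,m,C)$ be the following statement about a point set $P$.
Every configuration $W\subseteq P$ of shape $\sigma$ satisfies:
\begin{itemize}
\item[(T1)] $w(W)\geq C^{-1}\Delta_q(W)^{-1/m}$;
\item[(T2)] if a cell $(a,b)$ of $W$ has an $m$-subcell with no point of
  $P$, then $n|a||b|\leq C\Delta_q(W)^{1/m}$.
\end{itemize}

\begin{lemma}\label{typical}
  For $n\geq2k$, the set $P_n$ violates $\Theta(\sigma,q,m,C)$ with
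  probability at most $c/C$, where $c$ is computable from $k$ and $m$.
\end{lemma}

\begin{proof}
  Divide the configurations of shape $\sigma$ into boxes, indexed by
  $j\in\ZZ^{2k+2}$, according to
  $2^{j_g}\leq|g|/n^{q_g}<2^{j_g+1}$. On box $j$ we have
  $\Delta_q\geq2^{|j|-1}$, where $|j|=\max_g|j_g|$. Every configuration
  has a column and a row of length at least $1/(k+1)$. By
  Lemma~\ref{volume}, $n^k$ times the volume of a box is thus at most
  $(k+1)^24^{k+1}w(W)$ for each $W$ in the box.

  A configuration that violates (T1) has weight less than
  $C^{-1}\Delta_q^{-1/m}$. The expected number of them in box $j$ is
  therefore $O(C^{-1}2^{-|j|/m})$. Given $W$, the probability that the
  other $n-k$ points make it violate (T2) is at most
  \[
    (k+1)^2m^2\exp\bigl(-C\Delta_q^{1/m}/(2m^2)\bigr)
    =O(C^{-1}\Delta_q^{-2}).
  \]
  Since $w\leq\Delta_q$, the expected number of these violations in box
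  $j$ is $O(C^{-1}2^{-|j|})$. Both bounds are summable over $j$, and the
  constants are explicit.
\end{proof}

The next step compares many orders of magnitude at once, and it is
easiest to take with infinite numbers. Let $\HR$ be the ultrapower of
$\RR$ by a non-principal ultrafilter on $\NN$. An element is
\emph{finite} if it is bounded by a real number. A finite element $a$
differs by an infinitesimal from a unique real number $\st(a)$. In the
next lemma and its proof, $a=O(b)$ means that $a/b$ is finite and
$a=o(b)$ that $a/b$ is infinitesimal. Configurations are still finite
sets in the ordinary sense, and $q$, $m$, $C$ and $K$ are ordinary
numbers.

\begin{lemma}\label{descent}
  Let $n\in\HR$ be positive and infinite. Let $P$ be any set of points
  in the open unit square over $\HR$, no two sharing a coordinate.
  Suppose that $P$ satisfies $\varphi$, and that for all $\sigma$, $q$
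  and $m$ it satisfies $\Theta(\sigma,q,m,C)$ for some $C$. Then $P$ has
  a $K$-occurrence of a critical forcing pattern for some $K$.
\end{lemma}

\begin{proof}
  All configurations below are subsets of $P$. Put $L=\log n$ and
  $D_q=1+\log\Delta_q$. A cell is \emph{sparse} if, for some $m$, it has
  an $m$-subcell with no point of $P$. It then has one for every large
  $m$. Since $m$ is arbitrary in (T1) and (T2), whenever $\Lambda>0$ is
  infinite and $D_q(W)=O(\Lambda)$ we have
  \begin{equation}\label{bounds}
    \log w(W)\geq-o(\Lambda)\quad\text{and}\quad
    \log(n|a||b|)\leq o(\Lambda)\ \text{ for each sparse cell $(a,b)$.}
  \end{equation}
  A cell is \emph{small} if $n|a||b|$ is finite. A configuration is
  \emph{tight} if its distortion is finite for some rational exponent
  vector. By (T2), the sparse cells of a tight configuration are small.
  A tight configuration is \emph{closed} if its small cells contain no
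  point of $P$. The empty configuration is closed.

  \smallskip
  \emph{Step 1: every tight configuration $Z$ is contained in a closed
  one.} Let $q$ show that $Z$ is tight. Let $Z'$ be obtained from $Z$ by
  adding $t$ points of $P$ that lie in small cells of $Z$. For a gap $g$
  of $Z'$, let $\bar g$ be the gap of $Z$ containing it, and put
  $q'_g=q_{\bar g}$ and $\theta=\min_g|g|/|\bar g|$. Then
  \[
    w(Z')=w(Z)\,\prod_{y\in Z'\setminus Z}
    \bigl(n\cdot\text{area of the cell of $Z$ containing }y\bigr)\,
    \prod_g\frac{|g|}{|\bar g|}.
  \]
  Hence $w(Z')\leq c\theta$ and $\Delta_{q'}(Z')\leq c'/w(Z')$, with
  real constants depending only on $Z$ and $t$. There are finitely many
  possibilities for the shape of $Z'$ and for $q'$. So (T1) with $m=2$
  bounds $w(Z')$, and hence $\theta$, from below by a positive real
  number depending only on $Z$ and $t$.

  The case $t=2$ shows that the points of $P$ in a small cell are
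  separated by a fixed fraction of its width. There are thus finitely
  many of them. Let $Z'$ be obtained by adding all points in small
  cells. By the bounds above $Z'$ is tight and $\theta$ is not
  infinitesimal. Every small cell of $Z'$ therefore lies in a small cell
  of $Z$, and so it contains no point of $P$.

  \smallskip
  \emph{Step 2: the choice of a configuration and of exponents.} Let $x$
  be a tuple in $P$ for which $\forall y\,\psi(x,y)$ holds. Choose a
  closed configuration $Z$ containing as many points of $x$ as possible.
  Let $W=Z\cup x$ and $k=|W|$. By Step~1, no $V$ with
  $Z\subsetneq V\subseteq W$ is tight.

  Let $\Lambda$ be the largest of $L$ and the numbers $-\log|g|$, where
  $g$ is a gap of $W$. The zero vector gives $D_0(W)=O(\Lambda)$. If
  $\Lambda/L$ were infinite, then $\log w(W)\leq kL-\Lambda$ would
  contradict~\eqref{bounds}. We may thus define a real exponent vector
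  by $v_g=\st(\log|g|/L)$.

  We identify subsets of $W$ with their index sets. The length of an
  $S$-gap is within a factor $k+1$ of that of the longest gap of $W$
  inside it. Applying~\eqref{bounds} to $S$ with $\Lambda=L$, we get
  $\delta_S(v)\geq0$, and $1+v_a+v_b\leq0$ for every sparse cell $(a,b)$
  of $S$.

  Choose a rational vector $q$ such that $q_g=v_g$ whenever $v_g$ is
  rational, and such that each of the forms
  \[
    v_g-v_{g'}\qquad\text{and}\qquad j+\sum_{g\in J}v_g
    \quad(0\leq j\leq k,\ J\text{ a set of gaps})
  \]
  has the same sign at $q$ as at $v$. This is possible because the
  conditions define a nonempty relatively open subset of a rational
  affine space. Then $q$ is an exponent vector, the longest gap inside
  an $S$-gap $B$ has exponent $q_B$, and
  \begin{equation}\label{feasible}
    \delta_S(q)\geq0,\qquad
    1+q_a+q_b\leq0\ \text{ for each sparse cell $(a,b)$ of $S$.}
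  \end{equation}
  For $S\subseteq W$ write $D(S)=D_{q_S}(S)$. Let $p(S)$ be the scaled
  pattern consisting of the shape of $S$, its sparse cells, and $q_S$.
  The rational exponent vector showing that $Z$ is tight must be $v_Z$.
  Hence $q_Z=v_Z$ and $D(Z)$ is finite.

  The mesh pattern underlying $p(W)$ certifies $\varphi$. Indeed, insert
  at most $e$ points into its unshaded cells. Suppose that one of them
  is the $i$th from the left and the $j$th from the bottom among the
  inserted points. Represent it by a point of $P$ in the $e$-subcell
  $(i,j)$ of the corresponding cell of $W$. Such a point exists because
  the cell is not sparse. Together with $W$, these points form a copy in
  $P$ of the enlarged permutation, and $\forall y\,\psi(x,y)$ holds
  there. Thus $p(W)$ is forcing.

  \smallskip
  \emph{Step 3: if $Z\subsetneq V\subseteq W$, then $p(Y)$ is a reduct
  of $p(V)$ for some $Y$ with $Z\subseteq Y\subsetneq V$.} Put
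  $\Lambda=D(V)$. This is infinite, since $V$ is not tight, and
  $\Lambda=O(L)$. Let $Y$ be maximal subject to
  $Z\subseteq Y\subseteq V$ and $D(Y)=o(\Lambda)$. Clearly $Y\neq V$. In
  each $Y$-gap let the longest gap of $V$ be main, and for each gap $g$
  of $V$ put
  \[
    r_g=\st\bigl((\log|g|-q_gL)/\Lambda\bigr).
  \]
  If $|g|\geq|g'|$, then $(q_g,r_g)\geq(q_{g'},r_{g'})$. For every
  $S\subseteq V$ and every $S$-gap $B$ we therefore have
  \begin{equation}\label{expansion}
    \log|B|=q_BL+r_B\Lambda+o(\Lambda),\qquad
    \log w(S)=\delta_SL+\rho_S\Lambda+o(\Lambda).
  \end{equation}

  As $D(Y)=o(\Lambda)$, it follows that $r_B=0$ for all $Y$-gaps, and
  then that $\delta_Y=0$. This gives (R1).

  Let $(a,b)$ be a sparse cell of $V$. By~\eqref{feasible} we have
  $1+q_a+q_b\leq0$. If equality holds, then~\eqref{bounds} gives
  $r_a+r_b\leq0$. If $a$ and $b$ are both main, they make up at least a
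  fraction $1/(k+1)$ of the $Y$-gaps containing them. The cell of $Y$
  containing $(a,b)$ is then sparse as well. This gives (R2).

  Let $Y\subsetneq S\subseteq V$. By~\eqref{feasible} we have
  $\delta_S\geq0$. If $\delta_S=0$, then $D(S)=O(\Lambda)$
  by~\eqref{expansion}, and~\eqref{bounds} gives $\rho_S\geq0$. If in
  addition every $r_B$ vanished, we would have $D(S)=o(\Lambda)$,
  against the maximality of $Y$. This gives (R3).

  \smallskip
  Repeating Step~3, we find that $p(Z)$ is forcing. Since $D(Z)$ is
  finite we have $\delta_Z=0$, so $p(Z)$ is critical
  by~\eqref{feasible}, and $Z$ is a $K$-copy of it for some $K$. The
  sparse cells of $Z$ are small and $Z$ is closed, so they contain no
  point of $P$. Thus $Z$ is a $K$-occurrence of $p(Z)$.
\end{proof}

\begin{theorem}\label{main}
  Let $\varphi$ be a Boolean combination of $\Sigma_2$ sentences. Then
  the probability that $\pi_n$ satisfies $\varphi$ converges as
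  $n\to\infty$. There is an algorithm that, given $\varphi$ and a
  rational $\eps>0$, finds the limit to within $\eps$.
\end{theorem}

\begin{proof}
  A conjunction of $\Sigma_2$ sentences is equivalent to a $\Sigma_2$
  sentence. By inclusion-exclusion we may therefore assume that
  $\varphi$ is $\Sigma_2$.

  Run the algorithm that lists the forcing patterns for $K$ steps. Let
  $F_K$ be the statement that one of the critical patterns it has
  produced has a $K$-occurrence. Note that $F_K$ implies $F_{K+1}$. By
  Lemma~\ref{critical} the probability of $F_K$ has a computable limit
  $\alpha_K$, and by~\eqref{forcing},
  \begin{equation}\label{lower}
    \alpha_K\leq\liminf_{n\to\infty}\PP(P_n\text{ satisfies }\varphi).
  \end{equation}

  List all triples $(\sigma,q,m)$. For the $i$th triple use
  Lemma~\ref{typical} to compute an integer $C$ such that
  $\Theta_i=\Theta(\sigma,q,m,C)$ fails with probability at most
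  $\eps2^{-i}$ for large $n$. In the language of ordered fields, with a
  constant $n$ and a binary predicate $P$, consider these axioms:
  \begin{itemize}
  \item the field is real closed;
  \item $P$ is a set of points in the open unit square, no two sharing a
    coordinate, and $P$ satisfies $\varphi$;
  \item $n>i$, $\Theta_i$ and $\neg F_i$, for every $i\geq1$.
  \end{itemize}
  They are first-order, because rational powers are definable in a real
  closed field, and they can be listed by an algorithm.

  If these axioms were consistent, they would have a countable model.
  The theory of real closed fields is complete and $\HR$ is
  $\aleph_1$-saturated, so the field of that model embeds elementarily
  in $\HR$; see~\cite{CK}. The images of $n$ and $P$ would contradict
  Lemma~\ref{descent}. The axioms are thus inconsistent. By G\"odel's
  completeness theorem, a search through all formal proofs finds a $K$
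  such that the axioms with $i\leq K$ are already inconsistent.

  Consequently, for $n>K$, every real point set that satisfies $\varphi$
  and $\Theta_1,\dots,\Theta_K$ also satisfies $F_K$. Hence
  \[
    \limsup_{n\to\infty}\PP(P_n\text{ satisfies }\varphi)
    \leq\alpha_K+\eps.
  \]
  Since $\eps$ is arbitrary, this and~\eqref{lower} show that the limit
  exists. It lies between $\alpha_K$ and $\alpha_K+\eps$, and both $K$
  and approximations to $\alpha_K$ can be computed.
\end{proof}

Write $p(\pi)$ for the number of occurrences of the mesh pattern $p$ in
$\pi$. The condition $p_1(\pi)\geq j_1,\dots,p_d(\pi)\geq j_d$ is
$\Sigma_2$, and we obtain the following answer to the question of Govc
and Smith.

\begin{corollary}
  For any mesh patterns $p_1,\dots,p_d$, the vector
  $(p_1(\pi_n),\dots,p_d(\pi_n))$ converges in distribution in
  $(\NN\cup\{\infty\})^d$. In particular,
  \[
    \lim_{n\to\infty}\frac{|\Sym_n(p_1,\dots,p_d)|}{n!}
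  \]
  exists, where $\Sym_n(p_1,\dots,p_d)$ is the set of permutations in
  $\Sym_n$ avoiding all the $p_i$. This limit can be computed to any
  precision.
\end{corollary}

\section{The probability of containment}\label{order}

Approximating a limit does not tell us whether it is zero. For the
containment of a mesh pattern $p=(\sigma,M)$ there is an explicit test.
Let $Q(p)$ be the set of real exponent vectors with $1+q_a+q_b\leq0$ for
all $(a,b)\in M$. Assume that some cell is unshaded. Then $Q(p)$ is
nonempty: give the column and row of that cell the exponent $0$, and all
other gaps the exponent $-1$. Define
\[
  \kappa(p)=-\max_{q\in Q(p)}\;\min_{S\subseteq[k]}\,\delta_S(q).
\]
Since $\delta_\emptyset=0$ we have $\kappa(p)\geq0$. Once the relative
order of the $q_g$ is fixed, the optimization is a linear program with
integer data. Hence $\kappa(p)$ is rational and computable, and the
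maximum is attained at a rational vector.

\begin{theorem}\label{exponent}
  Let $p$ be a mesh pattern with at least one unshaded cell. There are
  constants $c,C>0$ such that, for large $n$,
  \[
    cn^{-\kappa(p)}\;\leq\;\PP(\pi_n\text{ contains }p)
    \;\leq\;n^{-\kappa(p)}(\log n)^C.
  \]
  In particular, the containment limit of $p$ is positive if and only if
  $\kappa(p)=0$.
\end{theorem}

\begin{proof}
  Write $\kappa=\kappa(p)$ and let $q$ attain the maximum. Use the
  construction in the proof of Lemma~\ref{extension} with $Y=\emptyset$,
  $r=0$ and $K=N=1$. As main gaps take a column and a row of exponent
  $0$. Their cell is unshaded, because $q\in Q(p)$. The
  estimate~\eqref{overlap} does not use (R3), and it gives
  $\EE X^2=O(n^\kappa)$. For small $\eta$ the part of $X$ due to
  unspoiled tuples has mean at least $1/2$. These tuples are occurrences
  of $p$, and the lower bound follows from the Cauchy--Schwarz
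  inequality.

  For the upper bound let $L=\log n$. If $\gamma$ is a large constant
  then, except with probability $O(n^{-\kappa})$, every configuration of
  size $k$ in $P_n$ has all gaps longer than $n^{-\gamma}$, and all its
  empty cells have area at most $\gamma L/n$. This follows by a union
  bound. It remains to count occurrences with these two properties.

  Group them into $O(L^{2k+2})$ boxes according to the integer parts of
  the numbers $\log_2|g|$. Consider a box containing a possible such
  occurrence $W$. Put $q_g=0$ for a longest column and a longest row of
  $W$, and define the other exponents by
  $n^{q_g}=|g|/(\gamma(k+1)L)$. For large $n$ the cell of the two
  longest gaps is too large to be shaded. Every shaded cell thus
  satisfies $n^{q_a+q_b}\leq|a||b|/(\gamma L)\leq1/n$, so $q\in Q(p)$.

  Hence $\delta_S(q)\leq-\kappa$ for some $S$. Throughout the box, each
  $S$-gap $B$ has length $O(Ln^{q_B})$. By Lemma~\ref{volume}, the
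  probability that $P_n$ contains a configuration of shape $\sigma_S$
  with such gaps is at most $L^{O(1)}n^{-\kappa}$. Now sum over the
  boxes.
\end{proof}

\begin{example}
  For a Hertzsprung pattern of length $k\geq2$, every inner gap must
  have exponent at most $-1$. The best choice is $-1$ for the inner gaps
  and $0$ for the outer ones. Then $\delta_S=2-|S|$ for nonempty $S$,
  and $\kappa=k-2$. Among these patterns only those of length $2$ have a
  positive containment limit.
\end{example}

\begin{example}
  Fractional exponents cannot be avoided. Let $\sigma=123456$, and shade
  rows $1$ and $2$, columns $4$ and $5$, and the four cells
  $\{1,2\}\times\{4,5\}$. The fully shaded gaps have exponent at most
  $-1$. Let $a_i$ and $b_j$ be the exponents of column $i$ and row $j$.
  The conditions $\delta_{\{1,2,3\}}\geq0$ and
  $\delta_{\{4,5,6\}}\geq0$ require
  \[
    a_1+a_2\geq-1\quad\text{and}\quad b_4+b_5\geq-1.
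  \]
  The four extra cells require $a_i+b_j\leq-1$ for $i\in\{1,2\}$ and
  $j\in\{4,5\}$. Together these force $a_1=a_2=b_4=b_5=-1/2$. Taking
  $-1$ on the fully shaded gaps and $0$ on the remaining ones makes
  every $\delta_S$ nonnegative. The containment limit is therefore
  positive. The occurrences found in the proof consist of three
  consecutive values at distances of order $\sqrt n$, followed by three
  adjacent entries whose values differ by amounts of order $\sqrt n$.
\end{example}

\section{Three blocks of quantifiers}\label{three}

We now show that Theorem~\ref{main} does not extend to the next level.
As in~\cite{SS,MSV}, we encode a rapidly growing function in a small
part of the random structure. The new point is to compare the size of
that part with $\log n$ by a pigeonhole argument, which costs only two
blocks of quantifiers.

Call a formula \emph{basic} if it is a Boolean combination of
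existential formulas. A basic formula can be written with prefix
$\forall^*\exists^*$. Placing existential quantifiers in front of a
conjunction of universally quantified basic formulas thus gives a
$\Sigma_3$ sentence.

Let $R$, $A_1$, $A_2$, $A_3$ be four consecutive intervals of values in
a permutation, specified by their endpoints. The \emph{height} $H(x)$ of
an entry $x$ is the number of entries of $R$ to its left. For a fixed
integer $c\geq0$, the statements
\[
  H(x)=c,\qquad H(y)=H(x)+c,\qquad H(x)<H(y),\qquad H(x)=|R|
\]
are basic. So are the statements that the value of $y$ is one more than
that of $x$, and that $x$ is a left-to-right minimum.

Read each $A_c$ in order of increasing value. A \emph{rise} is a pair
$(a,b)$ of successive entries of $A_c$ with $H(a)<H(b)$. The union of
the four intervals is a \emph{scaffold} if $R$ is increasing and the
following hold for $c=1,2,3$.
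\begin{itemize}
\item The first two entries of $A_c$ have heights $1$ and $2$. The last
  two form a rise that ends at height $|R|$. Among any three successive
  entries, exactly one of the two successive pairs is a rise.
\item Let $a,b,a',b'$ be successive entries of $A_c$ with $(a,b)$ a
  rise. Then $H(a')=H(a)+1$. If $c=1$, then $H(b')=H(b)+2$. If $c>1$,
  then $H(b)$ is at most the height of the penultimate entry of
  $A_{c-1}$, and $H(b')=H(b'')$ for every rise $(a'',b'')$ of $A_{c-1}$
  with $H(a'')=H(b)$.
\end{itemize}
All these conditions are universally quantified basic formulas. They say
that the heights along $A_c$ are
\[
  1,\,f_c(1),\;2,\,f_c(2),\;\dots,\;m_c,\,f_c(m_c),
  \qquad f_c(m_c)=|R|,
\]
where $f_1(i)=2i$ and, for $c>1$, $f_c(1)=2$ and
$f_c(i+1)=f_{c-1}(f_c(i))$. Thus $f_2(i)=2^i$, and the values of $f_3$
are the \emph{towers} $2,4,16,65536,\dots$. In a scaffold, $s=|R|$ is
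therefore a tower. Since $f_c(m)\geq2m$, the scaffold has at most $4s$
entries. Conversely, for each tower $s\geq4$, placing entries at the
heights above gives a scaffold with $|R|=s$. Here $m_1=s/2$ and
$m_2=\log_2s$.

Let $\Phi$ say that there is a scaffold with the following property. For
any two distinct left-to-right minima with values $i,i'\leq n-3$, there
is a $j\in\{1,2,3\}$ such that some entry of the scaffold is positioned
strictly between the values $i+j$ and $i'+j$. This property is also a
universally quantified basic formula, so $\Phi$ is $\Sigma_3$.

\begin{theorem}\label{nonconv}
  The $\Sigma_3$ sentence $\Phi$ satisfies
  \[
    \liminf_{n\to\infty}\PP(\pi_n\text{ satisfies }\Phi)=0
    \quad\text{and}\quad
    \limsup_{n\to\infty}\PP(\pi_n\text{ satisfies }\Phi)=1.
  \]
\end{theorem}

\begin{proof}
  Let $\xi_i$ be the horizontal coordinate of the $i$th lowest point of
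  $P_n$. The $\xi_i$ are independent and uniform. The value $i$ is a
  left-to-right minimum when $\xi_i$ is the least of
  $\xi_1,\dots,\xi_i$. These events are independent and have
  probabilities $1/i$. We let $s$ tend to infinity through the towers.

  First take $n=\lceil\exp(s^5)\rceil$. With probability $1-o(1)$ there
  are at least $s^5/2$ left-to-right minima. With probability at least
  $1-n/(s^5)!=1-o(1)$, no $s^5$ consecutive values appear in increasing
  order. The tower after $s$ is $2^s>s^5$, so every scaffold then has at
  most $4s$ entries. Given a scaffold, assign to each left-to-right
  minimum $i\leq n-3$ the numbers of scaffold entries to the left of
  $i+1$, $i+2$ and $i+3$. There are at most $(4s+1)^3<s^5/2-3$ such
  triples. Two minima receive the same triple, and so $\Phi$ fails.

  Now take $n=\lceil\exp(s^{5/4})\rceil$ and put $\theta=s^{-7/8}$. Fix
  the shape of a scaffold with $|R|=s$, and let $b$ be its length. Then
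  $s\leq b\leq4s$ and $b!=n^{o(1)}$. Among $\lfloor n/b\rfloor$ disjoint
  intervals of $b$ values, one has this shape with probability $1-o(1)$.
  The set of horizontal coordinates of such an interval is independent
  of its shape. Except with probability
  $O(\theta^{-1}e^{-b\theta/2})=o(1)$, the first interval of this shape
  thus has a horizontal coordinate in every open subinterval of $[0,1]$
  of length $\theta$.

  If $\Phi$ nevertheless fails, there are left-to-right minima $i<i'$
  with $|\xi_{i+j}-\xi_{i'+j}|\leq\theta$ for $j=1,2,3$. Expose the
  coordinates in order of increasing value. For given $i$ and $i'$ this
  event has probability at most $(2\theta)^3/(ii')$. The sum over all
  pairs is $O(\theta^3\log^2n)=O(s^{-1/8})$. Hence $\Phi$ holds with
  probability $1-o(1)$.
\end{proof}

\section*{Questions and remarks}

The proof of Theorem~\ref{main} expresses each limit as a supremum of
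the numbers $\alpha_K$. These are sums of integrals of exponentials of
semialgebraic functions, with $e^{-2}$ as the prototype of what can
appear. Which real numbers are containment limits of a single mesh
pattern? Are they dense in $[0,1]$?

Theorem~\ref{exponent} decides whether a containment limit is $0$. We do
not know whether one can decide if it is $1$, or equivalently if a given
mesh pattern is avoided by a vanishing proportion of permutations.

The algorithm in Theorem~\ref{main} searches for a formal proof, and we
have no useful bound on its running time. For Hertzsprung patterns the
transfer-matrix method of~\cite{Claesson} is efficient and exact. It
would be interesting to have a practical method for other large families
of shadings.

Finally, Theorem~\ref{exponent} leaves a power of $\log n$ undetermined.
Is the probability of containing a mesh pattern always asymptotic to a
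constant times a product of powers of $n$, $\log n$, $\log\log n$, and
so on?

\end{document}
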